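\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\allowdisplaybreaks[1]
\title{The Berezin--Li--Yau conjecture for domains\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Laptev's shifted Berezin--Li--Yau conjecture for the Dirichlet
eigenvalues of every open set of finite volume in hyperbolic space
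$\Hyp^d$. The constant is the Euclidean one, the shift is the full spectral
gap $(d-1)^2/4$, and both are optimal. The conjecture was open for all
$d\ge4$. The inequality extends to Damek--Ricci spaces, and so holds on
every noncompact symmetric space of rank one. In $\Hyp^d$ we also obtain
P\'olya's inequality for arbitrary sets, in an energy window of length
$(d-1)^3/729$ above the gap. The Riesz mean is bounded by samples of an
inverse radial action whose integral is exactly the Weyl term. We control
the sampling error by transferring it to a solvable problem.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction and main results}\label{sec:intro}

The Berezin--Li--Yau inequality states that the first Riesz mean of the
Dirichlet eigenvalues of a Euclidean domain never exceeds its Weyl
asymptote \cite{Berezin,LiYau}. Laptev conjectured that it holds with the
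same constant in hyperbolic space, when energy is measured from the bottom
of the spectrum \cite{Laptev2023}; see \cite[Conjecture~2]{DaiZhao}. We
prove this conjecture in every dimension. It was known for $d=3$ by work of
Strichartz \cite{Strichartz}, and for $d=2$ and for geodesic balls by work
of Dai and Zhao \cite{DaiZhao}, who record the general case $d\ge4$ as open.

The method also applies to the other noncompact symmetric spaces of rank
one. At low energy it gives enough surplus to prove the corresponding
P\'olya inequality with no assumption on the shape of the set.

Let $\Hyp^d$, $d\ge2$, have curvature $-1$, and put $\rho=(d-1)/2$. For a
nonempty open set $\Omega\subset\Hyp^d$ of finite volume $|\Omega|$, let
$\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues, repeated
according to multiplicity. For $s>0$ define
\[
 R_\Omega(s)=\sum_i(\rho^2+s^2-\lambda_i)_+,\qquad
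 N_\Omega(s)=\#\{i:\lambda_i\le\rho^2+s^2\}.
\]
The Euclidean semiclassical constants are
\[
 L_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)}.
\]

\subsection{The shifted inequality for arbitrary domains}

\begin{theorem}[Shifted Berezin--Li--Yau inequality]\label{thm:main}
For every $d\ge2$, every open $\Omega\subset\Hyp^d$ of finite volume, and
every $s>0$,
\begin{equation}\label{eq:main}
 R_\Omega(s)\le L_{1,d}\,|\Omega|\,s^{d+2}.
\end{equation}
Equivalently, for every integer $m\ge1$,
\begin{equation}\label{eq:sums}
 \frac1m\sum_{i=1}^m\lambda_i\ge\rho^2+
 \frac d{d+2}\left(\frac m{L_{0,d}|\Omega|}\right)^{2/d}.
\end{equation}
\end{theorem}

Weyl's law shows that $L_{1,d}$ cannot be lowered. The shift $\rho^2$
cannot be raised, because the first eigenvalue of a ball tends to $\rho^2$
as its radius grows. Other values of the curvature follow by scaling.

\begin{corollary}[Riesz means and counting]\label{cor:riesz}
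Under the same assumptions, for every $\gamma\ge1$,
\[
 \sum_i(\rho^2+s^2-\lambda_i)_+^\gamma\le L_{\gamma,d}|\Omega|s^{d+2\gamma},
 \qquad
 N_\Omega(s)\le\Bigl(1+\frac2d\Bigr)^{d/2}L_{0,d}|\Omega|s^d.
\]
\end{corollary}

\subsection{P\'olya's inequality at low energy}

Laptev also conjectured the stronger bound
$N_\Omega(s)\le L_{0,d}|\Omega|s^d$; see \cite[Conjecture~1]{DaiZhao}. For
small sets this reduces to P\'olya's Euclidean conjecture, and we do not
prove it for all $s$. We prove it for all sets in an explicit range.

\begin{theorem}[An explicit energy window]\label{thm:polya}
Let $d\ge2$, let $\Omega\subset\Hyp^d$ be open of finite volume, and
suppose that
\[
 0<s\le\frac{(d-1)^{3/2}}{27}.
\]
Then, with $w=(d-1)s^{-2/3}\ge9$,
\begin{equation}\label{eq:polya}
 \frac{N_\Omega(s)}{L_{0,d}|\Omega|s^d}
 \le48\,w^{5/2}e^{-11w/10}<\frac35 .
\end{equation}
\end{theorem}

The window does not depend on $\Omega$. It can contain arbitrarily many
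eigenvalues, as large balls show. The numerical constants have been chosen
to allow a single calculation for all $d$.

\subsection{Other spaces of rank one}

A Damek--Ricci space is a solvable extension of a group of Heisenberg type
\cite{DamekRicci}. If the two layers of that group have dimensions $2p$ and
$\ell$, with $p,\ell\ge1$, the space has dimension $d=2p+\ell+1$. In the
standard normalization, recalled in Section~\ref{sec:DR}, its spectrum
starts at $Q^2/4$, where $Q=p+\ell$ \cite{ADY}. Up to scaling, the class
contains the complex and quaternionic hyperbolic spaces and the octonionic
hyperbolic plane.

\begin{theorem}[Damek--Ricci spaces]\label{thm:DR}
Theorem~\ref{thm:main} and Corollary~\ref{cor:riesz} hold, with $\rho=Q/2$,
for every open set of finite volume in a Damek--Ricci space of
dimension~$d$.
\end{theorem}

The constant and the shift are optimal for the same reasons as before.

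\subsection{Previous work}

Berezin's argument bounds a Riesz mean by the volume of the set times the
local Riesz mean of the ambient space \cite{Berezin,Laptev1997}. Strichartz
developed this bound for homogeneous spaces \cite{Strichartz}. In $\Hyp^d$
it gives \eqref{eq:main} for $d=2,3$. For $d\ge4$ the hyperbolic Plancherel
density is larger than the Euclidean one; for $d=5$ the two are
proportional to $k^2(k^2+1)$ and $k^4$. Dai and Zhao obtained from this
argument the sharp constant with the smaller shift $d(d-1)/6$
\cite[Theorem~1.2]{DaiZhao}.

Ilyin, Laptev and Weinmann \cite{ILW} kept the full shift by using the
dimension-lifting method of Laptev and Weidl \cite{LW}. That method gives
the sharp constant for $\gamma\ge3/2$. For $\gamma=1$ it loses the excess
factor of the one-dimensional operator-valued Lieb--Thirring inequality,
which Read and Schulz showed to be $2/\sqrt3$ \cite{ReadSchulz}.
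Theorem~\ref{thm:main} has neither loss.

P\'olya's inequality was proved for Euclidean balls by Filonov, Levitin,
Polterovich and Sher \cite{FLPS}, using radial phases and lattice counting.
Dai and Zhao adapted that approach to hyperbolic balls
\cite[Theorem~1.1]{DaiZhao}. Tang and Wang treated simply connected planar
domains \cite{TangWang}.

A related argument is Li's proof of the Neumann inequality for spherical
shells \cite{Li}. There the spectral sum is arranged by radial rows, each
row is a weighted sample of an inverse action, and a moment identity keeps
the volume exact. The remaining sampling error is transferred to a
reference problem, the ball. We follow this sampling approach in the proof of Theorem~\ref{thm:polya}. The reduction of an
arbitrary set to a radial problem and the transfer mechanism are different
here.

Several other ingredients are borrowed. Using a separation constant as the
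spectral parameter goes back at least to Glaser, Grosse and Martin
\cite{GGM}. The average over dilations in
Proposition~\ref{prop:reduction} is the normalization identity for
continuous wavelets. The trace inequality in Section~\ref{sec:trace} is due
to Lieb and Thirring \cite{LT} and Araki \cite{Araki}. Convexity estimates
for sums over Landau levels were used by Erd\H os, Loss and Vougalter
\cite{ELV} and by Frank, Loss and Weidl \cite{FLW}.

\subsection{Proof strategy and organization}

Put $n=d-1$. In horospherical coordinates, a Fourier transform and a
translation reduce $-\Delta-\rho^2$ to $-\partial_t^2+e^{2t}$. Berezin's
argument takes the positive part of $s^2+\partial_t^2-e^{2t}$ in $L^2(dt)$.
We take it in $L^2(e^{-nt}dt)$. This produces a majorant that is invariant
under horizontal translations and dilations, but not under all isometries.
The group of these motions is not unimodular, which is why the majorant can
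have a smaller diagonal than the spectral one.

The positive eigenvalues $\mu_j$ of the weighted problem are the couplings
at which the well $e^{2t}+\mu e^{-nt}$ has an eigenvalue $s^2$. They play
the role of samples of the inverse action $X_s$ of this well. We show that
\[
 \text{Riesz mean}-\text{Weyl term}\ \le\
 \text{const}\cdot|\Omega|\,
 \Bigl(\sum_j\mu_j-\int_0^\infty X_s(\tau)\,d\tau\Bigr).
\]
The difficulty is to determine the sign of this error at all energies. A
translation moves the coupling from one wall of the well to the other and
turns $\sum_j\mu_j$ into a spectral moment of order $n/2$. A trace
inequality then removes the wall $e^{2t}$. What remains is the radial
problem of $\Hyp^3$, up to scaling, and for it the quantum and classical
moments are equal.

Section~\ref{sec:comparison} proves the reduction.
Sections~\ref{sec:phase} and~\ref{sec:trace} give the phase and trace
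estimates. Section~\ref{sec:proof} proves Theorems~\ref{thm:main}
and~\ref{thm:DR}, and Section~\ref{sec:low} proves
Theorem~\ref{thm:polya}. The appendix contains the phase calculation,
which is needed only for Theorem~\ref{thm:polya}.

\section{The weighted horospherical comparison}\label{sec:comparison}

This section bounds the Riesz mean of an arbitrary set by a
one-dimensional sum. The set enters the bound only through its volume.

\subsection{Normalization and the radial action}

Write $\Hyp^d=\R^n\times\R$ with metric $e^{-2t}dx^2+dt^2$, so that
$|\Omega|=\int_\Omega e^{-nt}\,dx\,dt$. The unitary map
$f\mapsto\psi=e^{-nt/2}f$ onto $L^2(\Omega,dx\,dt)$ takes the quadratic
form of $-\Delta-\rho^2$ to
\[
 \mathfrak a[\psi]=\iint\bigl(|\partial_t\psi|^2
                 +e^{2t}|\nabla_x\psi|^2\bigr)\,dx\,dt .
\]
By the variational principle,
\begin{equation}\label{eq:variational}
 R_\Omega(s)=\sup\sum_i\bigl(s^2-\mathfrak a[\psi_i]\bigr),
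\end{equation}
where the supremum is over finite families in $C_c^\infty(\Omega)$ that are
orthonormal in $L^2(dx\,dt)$. We estimate this supremum directly. Its
finiteness for all $s$ also shows that the spectrum is discrete.

Fix $s>0$. For a continuous function $V$ tending to $+\infty$ at both ends
of $\R$, let $\nu(V)$ be the number of eigenvalues of $-\partial_t^2+V$
strictly below $s^2$. It is the largest dimension of a subspace of
$C_c^\infty(\R)$ on which
\[
 \mathfrak h_V[v]=\int_\R\bigl(|v'|^2+(V-s^2)|v|^2\bigr)\,dt
\]
is negative definite. Translating or reflecting $V$ does not change
$\nu(V)$. For $\mu>0$ put
\[
 V_\mu(t)=e^{2t}+\mu e^{-nt},\qquad
 A_s(\mu)=\frac1\pi\int_\R(s^2-V_\mu)_+^{1/2}\,dt,\qquad
 \beta_n=\frac{|\Sph^{n-1}|}{(2\pi)^n}.
\]

\subsection{The inverse action and its moment}

The action $A_s$ is continuous, tends to infinity as $\mu\downarrow0$, and
decreases strictly until it vanishes. Let $X_s$ be its inverse on
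$(0,\infty)$. Translating $t$ by $\log s$ gives
\begin{equation}\label{eq:scaling}
 X_s(\tau)=s^{n+2}X_1(\tau/s).
\end{equation}
Integrating first in $\mu$, we find
\[
 \int_0^\infty X_s\,d\tau=\int_0^\infty A_s\,d\mu
 =\frac2{3\pi}\int_\R(s^2-e^{2t})_+^{3/2}e^{nt}\,dt
 =\frac{\Gamma(n/2)\,s^{n+3}}{4\sqrt\pi\,\Gamma(n/2+5/2)}.
\]
Since $\beta_n=2(4\pi)^{-n/2}/\Gamma(n/2)$, this is the moment identity
\begin{equation}\label{eq:moment}
 \beta_n\int_0^\infty X_s(\tau)\,d\tau=L_{1,d}\,s^{d+2}.
\end{equation}

The radial rows are
\[
 \mu_j=\sup\bigl(\{0\}\cup\{\mu>0:\nu(V_\mu)>j\}\bigr),\qquad j\ge0.
\]
As $\nu(V_\mu)$ is nonincreasing in $\mu$, we have
$\sum_j\mu_j=\int_0^\infty\nu(V_\mu)\,d\mu$. Define the sampling error
\begin{equation}\label{eq:error}
 \mathcal E_n(s)=\sum_{j\ge0}\mu_j-\int_0^\infty X_s(\tau)\,d\tau .
\end{equation}

\subsection{A weighted spectral majorant}

Let $Q>0$. Let $U\ge0$ be smooth on $\R$, with $U(t)\to\infty$ as
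$t\to+\infty$, and set
\[
 \M_Q(U)=\int_0^\infty\nu(U+\mu e^{-Qt})\,d\mu\in[0,\infty].
\]
In particular, $\M_n(e^{2t})=\sum_j\mu_j$.

\begin{lemma}[Weighted majorant]\label{lem:majorant}
There are numbers $m_j>0$ and real functions $g_j$, forming an at most
countable family, such that
\[
 \sum_jm_j=\M_Q(U),\qquad \int_\R g_j(t)^2e^{Qt}\,dt=1,
\]
and, for every $h\in\R$ and $v\in C_c^\infty(\R)$,
\begin{equation}\label{eq:majorant}
 -\mathfrak h_{U(\cdot+h)}[v]\le
 \sum_jm_j\left|\int_\R g_j(t+h)v(t)\,dt\right|^2 .
\end{equation}
Moreover, $\M_Q(U)$ is a supremum of affine functions of $U$.
\end{lemma}
\begin{proof}
Work in $\mathcal H=L^2(\R,e^{-Qt}dt)$. The function $(s^2-U)_+$ is bounded
and vanishes for large positive $t$, so it is at most a multiple of
$e^{-Qt}$. Thus the symmetric operator $e^{Qt}(-\partial_t^2+U-s^2)$ on
$C_c^\infty(\R)$ is bounded below in $\mathcal H$. Let $T$ be its
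Friedrichs extension. The form of $T$ is the closure of $\mathfrak h_U$,
and
\[
 \mathfrak h_U[v]+\mu\|v\|_{\mathcal H}^2=\mathfrak h_{U+\mu e^{-Qt}}[v].
\]
By the min--max principle, the spectral subspace of $T$ for
$(-\infty,-\mu)$ has dimension $\nu(U+\mu e^{-Qt})$, which is finite for
$\mu>0$. Hence the negative spectrum consists of eigenvalues $-m_j$, and
integration in $\mu$ gives $\sum_jm_j=\M_Q(U)$.

Choose real eigenfunctions $u_j$, orthonormal in $\mathcal H$, and put
$g_j=e^{-Qt}u_j$. Then $g_j$ has the stated normalization. The spectral
theorem gives
$-\mathfrak h_U[v]\le\sum_jm_j|\langle u_j,v\rangle_{\mathcal H}|^2$, which
is \eqref{eq:majorant} for $h=0$. Apply it to $v(\cdot-h)$ to obtain the
general case.

Finally, $\sum_jm_j$ is the supremum of $-\sum_i\mathfrak h_U[v_i]$ over
finite $\mathcal H$-orthonormal families in $C_c^\infty(\R)$. These
families do not depend on $U$, and each sum is affine in $U$.
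\end{proof}

\subsection{Radial rows and the trace reduction}

\begin{proposition}[Reduction to the sampling error]\label{prop:reduction}
For every $d\ge2$, every open $\Omega\subset\Hyp^d$ of finite volume, and
every $s>0$,
\begin{equation}\label{eq:reduction}
 R_\Omega(s)\le\beta_n|\Omega|\sum_{j\ge0}\mu_j
 =L_{1,d}|\Omega|s^{d+2}+\beta_n|\Omega|\,\mathcal E_n(s).
\end{equation}
\end{proposition}
\begin{proof}
Take a family $(\psi_i)$ as in \eqref{eq:variational}, and let
$\widehat\psi_i(\xi,t)$ be the unitary Fourier transform in $x$. For each
$\xi$, the function $\widehat\psi_i(\xi,\cdot)$ belongs to
$C_c^\infty(\R)$. Use Lemma~\ref{lem:majorant} with $Q=n$, $U=e^{2t}$ and
$h=\log|\xi|$. Plancherel's theorem gives
\[
 \sum_i\bigl(s^2-\mathfrak a[\psi_i]\bigr)
 \le\sum_jm_j\int_{\R^n}\sum_i
 \left|\int_\R g_j(t+\log|\xi|)\widehat\psi_i(\xi,t)\,dt\right|^2d\xi .
\]
The inner integral is the scalar product of $\psi_i$ with
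$(2\pi)^{-n/2}e^{i\xi\cdot x}g_j(t+\log|\xi|)$ over $\Omega$. By Bessel's
inequality, the sum over $i$ is at most
\[
 (2\pi)^{-n}\int_\Omega g_j(t+\log|\xi|)^2\,dx\,dt .
\]
For each $t$, the normalization of $g_j$ yields
\[
 \int_{\R^n}g_j(t+\log|\xi|)^2\,d\xi
 =|\Sph^{n-1}|\int_\R g_j(t+h)^2e^{nh}\,dh=|\Sph^{n-1}|\,e^{-nt}.
\]
The factor $e^{-nt}$ is the hyperbolic volume density. Tonelli's theorem
therefore bounds the original sum by
$\beta_n|\Omega|\sum_jm_j=\beta_n|\Omega|\sum_j\mu_j$. The equality in
\eqref{eq:reduction} follows from \eqref{eq:moment} and \eqref{eq:error}.
\end{proof}

\section{The radial count and its phase bound}\label{sec:phase}

We now compare each row with a value of the classical inverse action. Set
\[
 \delta=\frac4{3\pi}=0.424\ldots.
\]

\begin{proposition}[Rows as samples]\label{prop:samples}
For all $n\ge1$, $s>0$ and $j\ge0$, one has $\mu_j\le X_s(j+\delta)$.
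\end{proposition}

The proof uses only the convexity of $V_\mu$, through the next lemma.

\begin{lemma}[Convex wells]\label{lem:convex}
Let $V\in C^2(\R)$ satisfy $V''>0$ and tend to $+\infty$ at both ends. If
$E_0<E_1<\cdots$ are the eigenvalues of $-\partial_t^2+V$, then
\[
 \frac1\pi\int_\R(E_j-V)_+^{1/2}\,dt\ge j+\delta .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:phase}.\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:samples}]
If $0<\mu<\mu_j$, the eigenvalue $E_j$ of $-\partial_t^2+V_\mu$ is less
than $s^2$. Lemma~\ref{lem:convex} gives $A_s(\mu)>j+\delta$, so
$\mu<X_s(j+\delta)$.
\end{proof}

\begin{lemma}[Decay of the inverse action]\label{lem:decay}
If $y=\frac n2(3\pi\tau/s)^{2/3}\ge1$, then
\[
 X_s(\tau)\le\frac2n\,s^{n+2}\,ye^{-y}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:scaling} we may take $s=1$. Put $\mu=X_1(\tau)$. The set where
$V_\mu<1$ is an interval in $(-\infty,0)$; call its left endpoint $-T$.
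Then
\[
 \mu=e^{-nT}(1-e^{-2T})\le2Te^{-nT},\qquad
 \pi\tau\le\int_{-T}^0\sqrt{-2t}\,dt=\frac{(2T)^{3/2}}3 .
\]
The second inequality says that $nT\ge y$. Since $ye^{-y}$ decreases on
$[1,\infty)$, the first gives the claim.
\end{proof}

These estimates are effective when $s$ is small compared with $n^{3/2}$.
For large $s$ the offset $\delta<1/2$ is too small to give the sign of
$\mathcal E_n(s)$. That sign comes from the next section.

\section{Trace estimates}\label{sec:trace}

The reference operator is $H_Q=-\partial_t^2+e^{-Qt}$ in $L^2(\R)$, where
$Q>0$. We first compute its weighted traces and then compare the radial
count with them.

\subsection{The exponential wall}

\begin{lemma}[Exact weighted traces]\label{lem:wall}
Let $f\ge0$ be a bounded Borel function on $[0,\infty)$ with compact
support. The diagonal of the integral kernel of $f(H_Q)$ satisfies
\begin{align}
 \int_\R e^{-Qt}f(H_Q)(t,t)\,dt&=\frac2{\pi Q}\int_0^\infty f(k^2)k^2\,dk,
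 \label{eq:wall}\\
 \int_\R e^{-t}f(H_2)(t,t)\,dt&=\frac12\int_0^\infty f(k^2)k\tanh(\pi k)\,dk.
 \label{eq:wall-plane}
\end{align}
\end{lemma}
\begin{proof}
With $r=(2/Q)e^{-Qt/2}$, the operator becomes
$(Q^2/4)\bigl(-(r\partial_r)^2+r^2\bigr)$. It is diagonalized by the
Kontorovich--Lebedev transform \cite[\S10.43(v)]{DLMF}, which gives
\[
 f(H_Q)(t,t)\,|dt|=\frac2{\pi^2}\left(\int_0^\infty
 f(Q^2k^2/4)\,k\sinh(\pi k)K_{ik}(r)^2\,dk\right)\frac{|dr|}r .
\]
Insert $e^{-Qt}=Q^2r^2/4$ in the first case and $e^{-t}=r$ in the second.
Both identities then follow from Tonelli's theorem and the integrals
\cite[6.576.4]{GR}
\[
 \int_0^\infty K_{ik}(r)^2r\,dr=\frac{\pi k}{2\sinh(\pi k)},\qquad
 \int_0^\infty K_{ik}(r)^2\,dr=\frac{\pi^2}{4\cosh(\pi k)}.\qedhere
\]
\end{proof}

Formula \eqref{eq:wall} expresses the fact that the Plancherel density of
$\Hyp^3$ is exactly Euclidean.

\subsection{Removing the second wall}

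We use the Araki--Lieb--Thirring inequality \cite{LT,Araki}: for bounded
nonnegative operators $B,\Phi$ and $\kappa\ge1$,
\begin{equation}\label{eq:ALT}
 \Tr(B\Phi B)^\kappa\le\Tr(B^\kappa\Phi^\kappa B^\kappa).
\end{equation}

\begin{lemma}[Moments in the coupling]\label{lem:coupling}
Let $W>0$ be continuous, with $W(t)\to\infty$ as $t\to+\infty$, and put
$\Phi=(s^2-H_Q)_+$. For every $\kappa\ge1$,
\[
 \kappa\int_0^\infty\nu(e^{-Qt}+EW)E^{\kappa-1}\,dE
 \le\int_\R W(t)^{-\kappa}\,\Phi^\kappa(t,t)\,dt .
\]
\end{lemma}
\begin{proof}
For $L>0$, let $\nu_L(E)$ be the largest dimension of a subspace of
$C_c^\infty(-L,L)$ on which $\mathfrak h_{e^{-Qt}+EW}$ is negative
definite. Then $\nu_L(E)$ increases to $\nu(e^{-Qt}+EW)$ as $L\to\infty$.

Let $B$ be multiplication by $W^{-1/2}\mathbf1_{(-L,L)}$. If $v\ne0$ lies
in such a subspace and $u=W^{1/2}v$, then $v=Bu$ and
\[
 \langle u,B\Phi Bu\rangle\ge\langle v,(s^2-H_Q)v\rangle>E\|u\|^2 .
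\]
So the spectral subspace of $B\Phi B$ for $(E,\infty)$ has dimension at
least $\nu_L(E)$. By \eqref{eq:ALT},
\[
 \kappa\int_0^\infty\nu_L(E)E^{\kappa-1}\,dE\le\Tr(B\Phi B)^\kappa
 \le\bigl\|\Phi^{\kappa/2}B^\kappa\bigr\|_{\mathrm{HS}}^2
 =\int_{-L}^LW^{-\kappa}\,\Phi^\kappa(t,t)\,dt .
\]
Let $L\to\infty$ and use monotone convergence.
\end{proof}

\begin{proposition}[Transfer to the exponential wall]\label{prop:transfer}
Let $n\ge2$ and $\alpha_1,\ldots,\alpha_n>0$. Put $Q=\sum_a\alpha_a$ and
$U_\zeta(t)=\sum_a\zeta_a^2e^{2\alpha_at}$ for $\zeta\in\R^n$. Then
\begin{equation}\label{eq:transfer}
 \frac Q{(2\pi)^n}\int_{\R^n}\nu(e^{-Qt}+U_\zeta)\,d\zeta
 \le L_{1,n+1}\,s^{n+3}.
\end{equation}
\end{proposition}
\begin{proof}
Write $\zeta=\sqrt E\,\vartheta$ with $\vartheta\in\Sph^{n-1}$, so that
$U_\zeta=EU_\vartheta$ and $d\zeta=\frac12E^{n/2-1}dE\,d\vartheta$.
Lemma~\ref{lem:coupling}, with $W=U_\vartheta$ and $\kappa=n/2\ge1$, gives
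\[
 \int_{\R^n}\nu(e^{-Qt}+U_\zeta)\,d\zeta
 \le\int_\R\left(\frac1n\int_{\Sph^{n-1}}U_\vartheta(t)^{-n/2}\,d\vartheta\right)
 \Phi^{n/2}(t,t)\,dt .
\]
The expression in parentheses is the volume of the ellipsoid
$\{\zeta:U_\zeta(t)<1\}$, namely $\pi^{n/2}e^{-Qt}/\Gamma(n/2+1)$. This is
the weight in \eqref{eq:wall}. Since
\[
 \int_0^s(s^2-k^2)^{n/2}k^2\,dk
 =\frac{\sqrt\pi\,\Gamma(n/2+1)}{4\,\Gamma(n/2+5/2)}\,s^{n+3},
\]
the left side of \eqref{eq:transfer} is at most
\[
 \frac{\pi^{n/2}}{(2\pi)^n}\,\frac{s^{n+3}}{2\sqrt\pi\,\Gamma(n/2+5/2)}
 =L_{1,n+1}\,s^{n+3}.\qedhere
\]
\end{proof}

\section{Proof of the shifted inequality}\label{sec:proof}

We treat $d\ge3$ first, then the plane, and then Damek--Ricci spaces.
Table~\ref{tab:roadmap} lists the inputs for each case.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Reduction & Estimate for the rows\\
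\midrule
$\Hyp^d$, $d\ge3$ & Proposition~\ref{prop:reduction}
  & Proposition~\ref{prop:transfer}\\
$\Hyp^2$ & Proposition~\ref{prop:reduction}
  & Lemma~\ref{lem:coupling} and \eqref{eq:wall-plane}\\
Damek--Ricci spaces & Lemma~\ref{lem:majorant}, Landau levels
  & midpoint sampling, Proposition~\ref{prop:transfer}\\
Low energy (Section~\ref{sec:low}) & Proposition~\ref{prop:reduction}
  & Proposition~\ref{prop:samples}, Lemma~\ref{lem:decay}\\
\bottomrule
\end{tabular}
\caption{Inputs for the three theorems.}\label{tab:roadmap}
\end{table}

\subsection{Dimensions at least three: exchanging the walls}

\begin{proposition}\label{prop:high}
If $n\ge2$, then $\mathcal E_n(s)\le0$ for every $s>0$.
\end{proposition}
\begin{proof}
Put $\mu=r^n$. Translating $t$ by $\log r$ gives
$\nu(V_\mu)=\nu(r^2e^{2t}+e^{-nt})$. Therefore
\[
 \beta_n\sum_j\mu_j
 =n\beta_n\int_0^\infty\nu(r^2e^{2t}+e^{-nt})\,r^{n-1}dr
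 =\frac n{(2\pi)^n}\int_{\R^n}\nu(|\zeta|^2e^{2t}+e^{-nt})\,d\zeta .
\]
Proposition~\ref{prop:transfer}, with all $\alpha_a=1$, bounds this by
$L_{1,d}s^{d+2}$. Now use \eqref{eq:moment}.
\end{proof}

\subsection{The hyperbolic plane}

The inequality is known in this case \cite[Theorem~1.2]{DaiZhao}. It also
follows from the estimates above, without exchanging the walls.

\begin{proposition}\label{prop:plane}
One has $\mathcal E_1(s)\le0$ for every $s>0$.
\end{proposition}
\begin{proof}
By reflection, $\nu(V_\mu)=\nu(e^{-2t}+\mu e^t)$. Apply
Lemma~\ref{lem:coupling} with $Q=2$, $W=e^t$ and $\kappa=1$. By
\eqref{eq:wall-plane},
\[
 \sum_j\mu_j\le\frac12\int_0^s(s^2-k^2)k\tanh(\pi k)\,dk
 \le\frac{s^4}8=\int_0^\infty X_s\,d\tau .\qedhere
\]
\end{proof}

\subsection{Damek--Ricci spaces: sampling the Landau levels}\label{sec:DR}

A group of Heisenberg type is specified by skew-symmetric matrices $J_\eta$
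on $\R^{2p}$, linear in $\eta\in\R^\ell$, with $J_\eta^2=-|\eta|^2I$. The
associated Damek--Ricci space is $\R^{2p}_v\times\R^\ell_z\times\R_t$, with
orthonormal frame
\[
 e^{t/2}Y_b,\quad e^t\partial_{z_a},\quad\partial_t,\qquad
 Y_b=\partial_{v_b}+\frac12\sum_{a=1}^\ell(J_{e_a}v)_b\,\partial_{z_a};
\]
see \cite{DamekRicci,ADY}. Its volume element is $e^{-Qt}dv\,dz\,dt$, where
$Q=p+\ell$. Put $n=2p+\ell=d-1$ and $\rho=Q/2$. After the substitution
$\psi=e^{-Qt/2}f$, formula \eqref{eq:variational} holds with
\[
 \mathfrak a[\psi]=\int\Bigl(|\partial_t\psi|^2+e^t\sum_b|Y_b\psi|^2
 +e^{2t}|\nabla_z\psi|^2\Bigr)\,dv\,dz\,dt .
\]

\begin{proposition}\label{prop:DR}
Inequality \eqref{eq:main} holds for every open set $\Omega$ of finite
volume in this space.
\end{proposition}
\begin{proof}
\emph{Reduction to rows.} The Fourier transform in $z$ takes
$-\sum_bY_b^2$ to $(-i\nabla_v+\frac12J_\eta v)^2$. For $\eta\ne0$, a
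rotation of $v$ makes this a sum of $p$ planar Landau Hamiltonians with
field $|\eta|$. Its eigenvalues are $(2m+p)|\eta|$, $m\ge0$. The kernels of
the corresponding projections satisfy
\begin{equation}\label{eq:landau}
 \int_{\R^{2p}}|P_{m,\eta}(v,v')|^2\,dv=P_{m,\eta}(v',v')
 =c_m\Bigl(\frac{|\eta|}{2\pi}\Bigr)^p,\qquad c_m=\binom{m+p-1}m .
\end{equation}
On the range of $P_{m,\eta}$, the form $\mathfrak a$ has the potential
$U_m(t+\log|\eta|)$, where $U_m(t)=(2m+p)e^t+e^{2t}$.

Let $(\psi_i)$ be a finite orthonormal family in $C_c^\infty(\Omega)$, and
put $\Psi_{i,m}=P_{m,\eta}\widehat\psi_i$. These functions of $(v,\eta,t)$
are smooth and compactly supported in $t$. Let $m_{m,j}$ and $g_{m,j}$ be
given by Lemma~\ref{lem:majorant} for $U_m$. Then
\[
 \sum_i\bigl(s^2-\mathfrak a[\psi_i]\bigr)\le\sum_{m,j}m_{m,j}
 \iint\sum_i\left|\int_\R g_{m,j}(t+\log|\eta|)\Psi_{i,m}(v,\eta,t)\,dt
 \right|^2dv\,d\eta .
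\]
By Bessel's inequality, the sum over $i$ is at most
\[
 (2\pi)^{-\ell}\int_\Omega|P_{m,\eta}(v,v')|^2\,
 g_{m,j}(t+\log|\eta|)^2\,dv'\,dz\,dt .
\]
Integrate in $v$ using \eqref{eq:landau}, and then in $\eta$ using
\[
 \int_{\R^\ell}|\eta|^pg_{m,j}(t+\log|\eta|)^2\,d\eta
 =|\Sph^{\ell-1}|\,e^{-Qt}.
\]
With $F(b)=\M_Q(be^t+e^{2t})$ for $b\ge0$, we obtain
\begin{equation}\label{eq:DR-rows}
 R_\Omega(s)\le\frac{|\Sph^{\ell-1}|}{(2\pi)^{p+\ell}}\,|\Omega|
 \sum_{m\ge0}c_mF(2m+p).
\end{equation}

\emph{Midpoint sampling.} The sum in \eqref{eq:DR-rows} is the sum of
$F(b_1+\cdots+b_p)$ over the centers of the cubes
$\prod_a[2k_a,2k_a+2]$, $k\in\mathbb N_0^p$. By Lemma~\ref{lem:majorant},
$F$ is a supremum of affine functions. Its value at each center is
therefore at most its mean over the cube. Polar coordinates in $p$ planes
give
\[
 \sum_{m\ge0}c_mF(2m+p)\le2^{-p}\int_{[0,\infty)^p}F(b_1+\cdots+b_p)\,db
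 =(2\pi)^{-p}\int_{\R^{2p}}F(|\xi|^2)\,d\xi .
\]

\emph{Exchanging the walls.} By definition,
\[
 F(|\xi|^2)=\int_0^\infty\nu(|\xi|^2e^t+e^{2t}+\mu e^{-Qt})\,d\mu .
\]
Put $\mu=r^Q$, translate $t$ by $\log r$, and set $\xi'=\sqrt r\,\xi$. The
potential becomes $|\xi'|^2e^t+r^2e^{2t}+e^{-Qt}$, and
$d\xi\,d\mu=Q\,r^{\ell-1}d\xi'\,dr$. Hence
\[
 R_\Omega(s)\le|\Omega|\,\frac Q{(2\pi)^n}\int_{\R^{2p}\times\R^\ell}
 \nu(|\xi'|^2e^t+|\eta|^2e^{2t}+e^{-Qt})\,d\xi'\,d\eta .
\]
Apply Proposition~\ref{prop:transfer} with $2p$ exponents equal to $1/2$
and $\ell$ exponents equal to $1$. Their sum is $Q$, as required.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:DR} and
Corollary~\ref{cor:riesz}]
In $\Hyp^d$, inequality \eqref{eq:main} follows from
Propositions~\ref{prop:reduction}, \ref{prop:high} and~\ref{prop:plane}. In
a Damek--Ricci space it is Proposition~\ref{prop:DR}. The remaining steps
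are common to both settings.

Put $\epsilon_i=\lambda_i-\rho^2\ge0$. Since
$L_{1,d}=2L_{0,d}/(d+2)$, inequality \eqref{eq:main} is equivalent to
\[
 \sum_{i=1}^m\epsilon_i\ge mz-\frac2{d+2}L_{0,d}|\Omega|z^{1+d/2}
 \qquad(m\ge1,\ z>0).
\]
The right side is largest at $z=(m/(L_{0,d}|\Omega|))^{2/d}$, and this
choice gives \eqref{eq:sums}. The mean in \eqref{eq:sums} is at most
$\lambda_m$, so taking $m=N_\Omega(s)$ gives the counting bound. For
$\gamma>1$, insert \eqref{eq:main} into
\[
 (s^2-\epsilon)_+^\gamma=\gamma(\gamma-1)\int_0^{s^2}
 (s^2-z)^{\gamma-2}(z-\epsilon)_+\,dz\qquad(\epsilon\ge0).
\]
The resulting beta integral equals $L_{\gamma,d}|\Omega|s^{d+2\gamma}$.
\end{proof}

\section{Low-energy surplus and P\'olya's inequality}\label{sec:low}

At low energy the first sample already lies in the tail of the inverse
action. The sum of the samples is then much smaller than the integral.

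\begin{proposition}[An exponential surplus]\label{prop:surplus}
Let $\Omega\subset\Hyp^d$ be open of finite volume. If $S>0$ and
$y_0=2^{1/3}nS^{-2/3}\ge5$, then
\[
 R_\Omega(S)\le\frac2n\,\beta_n|\Omega|\,S^{n+2}(y_0+1)e^{-y_0}.
\]
\end{proposition}
\begin{proof}
Put $y(u)=y_0(1+u/\delta)^{2/3}$ for $u\ge0$. Since $3\pi\delta=4$, we have
$y(j)=\frac n2(3\pi(j+\delta)/S)^{2/3}$.
Propositions~\ref{prop:reduction} and~\ref{prop:samples} and
Lemma~\ref{lem:decay} give
\[
 R_\Omega(S)\le\frac2n\,\beta_n|\Omega|\,S^{n+2}\sum_{j\ge0}y(j)e^{-y(j)}.
\]
The summand decreases in $j$, and
$du=\frac2\pi y^{1/2}y_0^{-3/2}dy$. Using
$(y/y_0)^{3/2}\le e^{3(y-y_0)/(2y_0)}$, we get
\[
 \sum_{j\ge1}y(j)e^{-y(j)}
 \le\frac2\pi\int_{y_0}^\infty(y/y_0)^{3/2}e^{-y}\,dy
 \le\frac2\pi\,\frac{e^{-y_0}}{1-3/(2y_0)}\le e^{-y_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polya}]
Choose $S^2=(1+\frac1{2n})s^2\le\frac32s^2$. Then
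\[
 y_0\ge(4/3)^{1/3}w>\frac{11}{10}w>5 .
\]
Each eigenvalue counted by $N_\Omega(s)$ contributes at least
$S^2-s^2=s^2/(2n)$ to $R_\Omega(S)$. Proposition~\ref{prop:surplus} gives
\[
 N_\Omega(s)\le4\beta_n|\Omega|s^n
 \Bigl(1+\frac1{2n}\Bigr)^{n/2+1}(y_0+1)e^{-y_0}.
\]
By log-convexity of the gamma function,
\[
 \frac{\beta_n}{L_{0,d}}
 =2\sqrt\pi\,(n+1)\frac{\Gamma((n+1)/2)}{\Gamma(n/2)}
 \le\sqrt{2\pi n}\,(n+1).
\]
Also $(1+\frac1n)(1+\frac1{2n})\le3$, $(1+\frac1{2n})^{n/2}\le e^{1/4}$,
and $n^{3/2}/s=w^{3/2}$. Since $(y+1)e^{-y}$ decreases for $y>0$,
\[
 \frac{N_\Omega(s)}{L_{0,d}|\Omega|s^d}
 \le12\sqrt{2\pi}\,e^{1/4}\,w^{3/2}
 \Bigl(\frac{11}{10}w+1\Bigr)e^{-11w/10}.
\]
Now $12\sqrt{2\pi}\,e^{1/4}<39$, and $\frac{11}{10}w+1\le\frac{109}{90}w$
for $w\ge9$. The product $39\cdot\frac{109}{90}$ is less than $48$, which
proves the first inequality in \eqref{eq:polya}. The function
$48w^{5/2}e^{-11w/10}$ decreases for $w\ge9$. At $w=9$ it equals
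$11664\,e^{-9.9}<11664/19900<3/5$.
\end{proof}

\section{Conclusion and further questions}

The Berezin--Li--Yau inequality holds with the Euclidean constant and the
full spectral shift on all noncompact symmetric spaces of rank one. One
weighted radial problem accounts for every open set of finite volume. A
trace comparison gives the sign of its sampling error, and a phase bound
gives the size of the error at low energy.

P\'olya's inequality for arbitrary sets remains open outside the window of
Theorem~\ref{thm:polya}. It would also be useful to have an explicit
remainder in \eqref{eq:main} at high energy. The linear isoperimetric
inequality in $\Hyp^d$ suggests a relative remainder of order $1/s$,
uniformly in $\Omega$.

A further question is whether \eqref{eq:main} holds on all symmetric spaces
of noncompact type, with the bottom of the spectrum as the shift.
Section~\ref{sec:DR} relies on the fact that the horospherical Laplacians
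at different heights commute. In higher rank this generally fails.

\appendix
\section{Details of the phase bound}\label{app:phase}

The proof combines a Pr\"ufer angle with the classical Langer change of
variable.

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $u$ be a real eigenfunction for $E_j$, and put $q=E_j-V$. The strictly
concave function $q$ is positive on an interval $(t_-,t_+)$ and has its
maximum at a point $t_0$. Since $u\in L^2$ and $u''=-qu$, we have $uu'>0$
on $(-\infty,t_-]$ and $uu'<0$ on $[t_+,\infty)$. So all $j$ zeros of $u$
lie in $(t_-,t_+)$.

On this interval define a continuous angle by
$\cot\theta=u'/(\sqrt q\,u)$ and $\theta(t_-+)=0$. Then
\[
 \theta'=\sqrt q+\frac{q'}{4q}\sin2\theta .
\]
The angle crosses multiples of $\pi$ only upwards, at the zeros of $u$.
Hence $\theta(t_+-)=(j+1)\pi$. Put $\sigma(t)=\int_{t_-}^t\sqrt q$. We
claim that
\begin{equation}\label{eq:half}
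 \theta(t_0)\le\sigma(t_0)+\frac\pi2-\frac23 .
\end{equation}
Applied to the reflected problem, the same claim gives
\[
 (j+1)\pi-\theta(t_0)\le\int_{t_0}^{t_+}\sqrt q\,dt+\frac\pi2-\frac23 .
\]
The sum of the two inequalities is the assertion of the lemma.

To prove \eqref{eq:half}, use $\sigma$ as the variable on $(t_-,t_0]$:
\[
 \frac{d\theta}{d\sigma}=1+b\sin2\theta,\qquad b=\frac{q'}{4q^{3/2}}.
\]
The function $b$ is nonnegative and nonincreasing, and vanishes at $t_0$.
Since $q'$ decreases, $q'(t)\sigma(t)\le\frac23q(t)^{3/2}$. Thus
\begin{equation}\label{eq:b}
 0\le b\le\frac1{6\sigma}.
\end{equation}
Continue the equation beyond $\sigma(t_0)$ with $b=0$, and let $\sigma_1$
be the first point at which $\theta=\pi/2$.

\emph{The first quarter turn.} We show that $\sigma_1\ge2/3$. Put
$r=(3\sigma/2)^{2/3}$ and $z=\sqrt r\cot\theta$. For $0<\sigma<\sigma_1$ we
have $z>0$, and \eqref{eq:b} gives
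\[
 \frac{dz}{dr}=-r-z^2+\Bigl(\frac1{2r}-2b\sqrt r\Bigr)z\ge-r-z^2 .
\]
With $c=q'(t_-)>0$, the initial value is
$z(0+)=c^{-1/3}u'(t_-)/u(t_-)$.

Let $f(t)=\Ai(-c^{1/3}(t-t_-))$, and take $u>0$ on $(-\infty,t_-]$. By
concavity $q\le c(t-t_-)$, so on this half-line
\[
 (u'f-uf')'=\bigl(c(t-t_-)-q\bigr)uf\ge0 .
\]
The Wronskian vanishes at $-\infty$. It follows that $z(0+)\ge Z(0)$, where
$Z(r)=-\Ai'(-r)/\Ai(-r)$ solves $Z'=-r-Z^2$. The first zero of $\Ai'$ is
$-1.0187\ldots$ \cite[\S9.9]{DLMF}, so $Z$ is finite and positive on
$[0,1]$. From $(z-Z)'\ge-(z+Z)(z-Z)$ we get $z\ge Z$ as long as $r\le1$ and
$\sigma\le\sigma_1$. Since $z$ vanishes at $\sigma_1$, that point has
$r>1$, which means $\sigma_1>2/3$.

\emph{The remaining phase.} On $(0,\sigma_1]$ the difference
$\theta-\sigma$ is nondecreasing, so it is at most $\pi/2-\sigma_1$. For
$\sigma\ge\sigma_1$, \eqref{eq:b} gives $b\le1/4$. Hence $\theta$ is
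increasing there, and
\[
 d(\theta-\sigma)=\frac{b\sin2\theta}{1+b\sin2\theta}\,d\theta
 \le b\sin2\theta\,d\theta .
\]
The function $b$ is nonnegative and nonincreasing, and
$\int_{\pi/2}^\Theta\sin2\theta\,d\theta=-\cos^2\Theta\le0$ for all
$\Theta$. By the second mean value theorem, the integral of the right side
from $\pi/2$ onwards is nonpositive. Therefore
$\theta-\sigma\le\pi/2-\sigma_1$ for all $\sigma>0$, and \eqref{eq:half}
follows.
\end{proof}

\begingroup\small
\begin{thebibliography}{99}

\bibitem{ADY} J.-P. Anker, E. Damek and C. Yacoub, \emph{Spherical analysis
on harmonic $AN$ groups}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{23} (1996), 643--679.

\bibitem{Araki} H. Araki, \emph{On an inequality of Lieb and Thirring},
Lett. Math. Phys. \textbf{19} (1990), 167--170.

\bibitem{Berezin} F. A. Berezin, \emph{Covariant and contravariant symbols
of operators}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972),
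1134--1167.

\bibitem{DaiZhao} G. Dai and L. Zhao, \emph{P\'olya's conjecture for
hyperbolic balls and Berezin--Li--Yau type inequalities}, preprint (2026),
arXiv:2611.13910.

\bibitem{DamekRicci} E. Damek and F. Ricci, \emph{A class of nonsymmetric
harmonic Riemannian spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992),
139--142.

\bibitem{ELV} L. Erd\H os, M. Loss and V. Vougalter, \emph{Diamagnetic
behavior of sums of Dirichlet eigenvalues}, Ann. Inst. Fourier \textbf{50}
(2000), 891--907.

\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher,
\emph{P\'olya's conjecture for Euclidean balls}, Invent. Math. \textbf{234}
(2023), 129--169.

\bibitem{FLW} R. L. Frank, M. Loss and T. Weidl, \emph{P\'olya's conjecture
in the presence of a constant magnetic field}, J. Eur. Math. Soc.
\textbf{11} (2009), 1365--1383.

\bibitem{GGM} V. Glaser, H. Grosse and A. Martin, \emph{Bounds on the
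number of eigenvalues of the Schr\"odinger operator}, Comm. Math. Phys.
\textbf{59} (1978), 197--212.

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals,
Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{ILW} A. Ilyin, A. Laptev and T. Weinmann, \emph{Lieb--Thirring
inequalities on manifolds with constant negative curvature}, J. Geom. Anal.
\textbf{34} (2024).

\bibitem{Laptev1997} A. Laptev, \emph{Dirichlet and Neumann eigenvalue
problems on domains in Euclidean spaces}, J. Funct. Anal. \textbf{151}
(1997), 531--545.

\bibitem{Laptev2023} A. Laptev, \emph{Spectral inequalities for
Schr\"odinger operators on manifolds with constant curvature}, lecture
(2023), as reported in \cite{DaiZhao}.

\bibitem{LW} A. Laptev and T. Weidl, \emph{Sharp Lieb--Thirring
inequalities in high dimensions}, Acta Math. \textbf{184} (2000), 87--111.

\bibitem{LiYau} P. Li and S.-T. Yau, \emph{On the Schr\"odinger equation
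and the eigenvalue problem}, Comm. Math. Phys. \textbf{88} (1983),
309--318.

\bibitem{Li} Y. Li, \emph{P\'olya's conjecture for Neumann eigenvalues of
spherical shells}, preprint (2026), arXiv:2610.31464.

\bibitem{LT} E. H. Lieb and W. E. Thirring, \emph{Inequalities for the
moments of the eigenvalues of the Schr\"odinger Hamiltonian and their
relation to Sobolev inequalities}, in Studies in Mathematical Physics,
Princeton University Press, 1976, 269--303.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

\bibitem{ReadSchulz} L. Read and M. R. Schulz, \emph{The sharp
one-dimensional Lieb--Thirring inequality for the sum of eigenvalues},
preprint (2026), arXiv:2609.10478.

\bibitem{Strichartz} R. S. Strichartz, \emph{Estimates for sums of
eigenvalues for domains in homogeneous spaces}, J. Funct. Anal.
\textbf{137} (1996), 152--190.

\bibitem{TangWang} Q. Tang and Z. Wang, \emph{Strict Dirichlet P\'olya
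inequality for simply connected planar domains}, preprint (2026),
arXiv:2610.13139.

\end{thebibliography}
\endgroup
\end{document}
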